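\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\id}{\operatorname{id}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\mathrm{tr}}

\numberwithin{equation}{section}

\title[Harish-Chandra pairs and the Koszul complex]
{Harish-Chandra pairs for algebraic affine supergroup schemes via the Koszul complex}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Masuoka proved that over any field of characteristic $\ne 2$, the algebraic affine supergroup
schemes form a category anti-equivalent to that of Harish-Chandra pairs. We give a short proof
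by deforming the differential of a Koszul complex. It needs neither a Poincar\'e--Birkhoff--Witt
theorem nor the tensor product decomposition of Hopf superalgebras, and it yields the latter
as a corollary.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

What must be added to an algebraic group to make an algebraic supergroup? Fix a field $\Bbbk$
of characteristic $\ne 2$. To give an \emph{algebraic affine supergroup scheme} is to give an
\emph{affine}, that is, finitely generated super-commutative, Hopf superalgebra $A$. From $A$
one extracts an ordinary algebraic affine group scheme $G$, the odd part $V$ of the tangent
space at $1$, and a bracket $V \times V \to \Lie G$. These data form a \emph{Harish-Chandra pair},
which is also written $(C, W)$, with $C = \mathcal{O}(G)$ and $W = V^*$. Masuoka
\cite[Theorem 29]{M2} answered the question by showing that $A \mapsto (C, W)$ is a category
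equivalence, with an explicit quasi-inverse $(C, W) \mapsto A(C, W)$. The purpose of this paper
is to prove that theorem more simply.

For Lie supergroups the correspondence is due to Kostant \cite{Kostant}, and Koszul \cite{Koszul}
realized the functions on the supergroup as a coinduced module. Carmeli and Fioresi \cite{CF}
treated algebraic supergroups over an algebraically closed field of characteristic zero.
The proof in \cite{M2} has three main ingredients: a theorem of Poincar\'e--Birkhoff--Witt (PBW)
type, proved with the Diamond Lemma; the tensor product decomposition theorems of \cite{M1};
and a duality with a complete topological Hopf superalgebra. Masuoka and Shibata \cite{MS1}
carried this method over to base rings. Gavarini \cite{G} instead constructed the groups of
functor points by generators and relations. The simplest earlier proof that we know is the
streamlined form of his construction given in \cite{MS2}. It starts from the PBW theorem of
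\cite{MS1}, forms a group of grouplikes in a base extension of the enveloping superalgebra,
glues this group to the points of $G$, and proves that the resulting functor is representable;
it also re-proves the decomposition theorem. Venkatesh's analogue for the Verlinde category
\cite{V} passes through a PBW property as well.

Our proof uses no enveloping algebra. The pair defines a quadratic form $Q$ on $V$, whose value
at $v$ is the operator $\frac12[v,v]$ on $B = C \otimes \wedge(W)$. We correct the Koszul
differential $\delta$ of $\operatorname{Sym}(W) \otimes B$, one exterior degree at a time, to
a derivation $D$ with $D^2 = Q$. One approximation lemma, Lemma \ref{lem:approx}, is then
all that is needed to make $B$ the cofree module over the pair. In polynomial degree $2$ it
gives the existence of $D$, in degree $1$ the existence of module maps into $B$, and in degree
$0$ their uniqueness. The coproduct of $B$ and the correspondence of morphisms follow formally
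from cofreeness. The argument is the same in all characteristics, including $3$, and $G$ need
not be smooth or connected.

Several of the ideas are borrowed. The universal property of $B$ is that of Koszul's coinduced
module \cite{Koszul}. Encoding a module by an equation $D^2 = Q$ is an instance of Positselski's
nonhomogeneous quadratic duality \cite{Pos}; for Lie superalgebras, with $Q$ as a central
curvature, see Pimenov \cite{Pim}. Removing obstructions through the exactness of a Koszul
complex is familiar from Guillemin and Sternberg \cite{GS} and from Braverman and Gaitsgory
\cite{BG}, and our iterations have the shape of Fedosov's \cite{F}. Reading off a coproduct
from a cofree object is the usual device of Tannakian reconstruction. What we have not found
in the literature is the observation that these ideas, used $G$-equivariantly on
$C \otimes \wedge(W)$, prove the whole theorem.

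The paper is arranged as follows. Section \ref{sec:prelim} contains the definitions.
The cofree module is constructed in Section \ref{sec:Koszul}, and the equivalence is proved in
Section \ref{sec:equiv} as Theorem \ref{thm:equiv}. Section \ref{sec:explicit}, which is not
needed for the equivalence, shows that the particular functor $A(C, W)$ of \cite{M2} is a
quasi-inverse. The following symbols are used throughout:
\begin{alignat*}{2}
&\mathsf{AHSA} & \qquad & \text{the category of affine Hopf superalgebras} \\
&\mathsf{HCP}  & \qquad & \text{the category of the pairs $(C,W)$; Definition \ref{def:HCP}} \\
&P,\ D,\ Q     & \qquad & \text{polynomials on $V$, and two operators; Section \ref{subsec:DQ}} \\
&B,\ I,\ \delta,\ h & \qquad & \text{the data of the Koszul complex; Section \ref{subsec:complex}}
\end{alignat*}

\section{Preliminaries}\label{sec:prelim}

\subsection{}\label{subsec:G-modules}
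We write $\Delta(a) = \sum a_{(1)} \otimes a_{(2)}$, $\varepsilon$ and $S$ for the structure maps
of a Hopf superalgebra $A$, and put $A^+ = \operatorname{Ker}\varepsilon$. Tensor products of
superalgebras obey the sign rule. An \emph{odd derivation} is a parity-reversing linear map $D$
with $D(ab) = D(a)b + (-1)^{|a|}aD(b)$.

Let $G = \operatorname{Sp} C$ be an algebraic affine group scheme. A \emph{point} of $G$ is an
element of $G(R)$ for some commutative algebra $R$; in formulas involving points, base extension
to $R$ is understood. A \emph{$G$-module} is a rational right $G$-module, that is, a left comodule
\[ \lambda : M \to C \otimes M, \quad \lambda(m) = \sum m_{(-1)} \otimes m_{(0)}, \]
and a \emph{$G$-map} is a colinear map. We put $m \triangleleft x = \sum x(m_{(-1)})m_{(0)}$ for
$x \in C^*$, and in particular for $x \in \Lie G$. The action of a point $g$ is written $m^g$.
We regard $C$ as a $G$-module by $\Delta$, and $\Lie G$ as a $G$-module by $x^g = g^{-1}xg$.
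Two standard facts will be used.

\begin{itemize}
\item[(F1)] Let $M$ be a $G$-module and $N$ a vector space, and let $G$ act on the first factor
of $C \otimes N$. Then $f \mapsto (\varepsilon \otimes \id)f$ is a bijection from the $G$-maps
$M \to C \otimes N$ onto the linear maps $M \to N$. Its inverse is
$\varphi \mapsto (\id \otimes \varphi)\lambda$.
\item[(F2)] Let $M$ be a \emph{Hopf module}, that is, a $G$-module and a $C$-module such that
the action $C \otimes M \to M$ is a $G$-map. Then
\[ \tau : M \to C \otimes (M/C^+M), \quad \tau(m) = \sum m_{(-1)} \otimes \overline{m_{(0)}} \]
is a bijective $C$-linear $G$-map, where $C$ and $G$ act on the first factor of the target.
Its inverse is $c \otimes \overline{m} \mapsto \sum cS(m_{(-1)})m_{(0)}$;
see \cite[Theorem 4.1.1]{Sw}.
\end{itemize}

For a $G$-module $K$, we can apply (F2) to $C \otimes K$ with the diagonal $G$-action.
The bijection is then
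\begin{equation}\label{tau}
\tau : C \otimes K \to C \otimes K, \quad \tau(c \otimes z) = \sum cz_{(-1)} \otimes z_{(0)}.
\end{equation}

\subsection{}\label{subsec:pairs}
We state the definition of \cite{M2} in the language of groups.

\begin{definition}\label{def:HCP}
A \emph{Harish-Chandra pair} $(G, V)$ consists of an algebraic affine group scheme
$G = \operatorname{Sp} C$, a finite-dimensional $G$-module $V$, and a bilinear map
$[\ ,\ ] : V \times V \to \Lie G$ satisfying
\[ \text{(a)}\ \ [u^g, v^g] = [u, v]^g, \qquad \text{(b)}\ \ [u, v] = [v, u], \qquad
\text{(c)}\ \ v \triangleleft [v, v] = 0 \]
for all $u, v \in V$ and all points $g$. A \emph{morphism} $\alpha : (G, V) \to (G', V')$ consists
of a homomorphism $G \to G'$ and a linear map $V \to V'$ which respect the actions and the
brackets. We write $\mathsf{HCP}$ for the opposite of the resulting category, and denote its
objects by $(C, W)$, where $W = V^*$.
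\end{definition}

\begin{definition}\label{def:module}
A \emph{$(G, V)$-module} is a super-vector space $M$ with a parity-preserving $G$-action and with
odd endomorphisms $D_v$, linear in $v \in V$, such that
\begin{equation}\label{module}
(D_v m)^g = D_{v^g}(m^g), \qquad (D_uD_v + D_vD_u)m = m \triangleleft [u, v].
\end{equation}
A \emph{module map} is an even $G$-map which commutes with all $D_v$.
\end{definition}

Modules can be pulled back along morphisms of pairs. A super-vector space $N$ becomes a module
$N_{\tr}$ if $G$ acts trivially and $D_v = 0$. The tensor product of two modules is a module under
the diagonal $G$-action and
\[ D_v(m \otimes m') = D_vm \otimes m' + (-1)^{|m|} m \otimes D_vm'. \]
A \emph{module superalgebra} is a superalgebra and a module on which $G$ acts by automorphisms
and the $D_v$ by odd derivations. This means that its product and unit are module maps.

\subsection{}\label{subsec:functor}
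Let $A \in \mathsf{AHSA}$. The ideal $I_A = AA_1$ is generated by finitely many odd elements,
and so is nilpotent. Put
\[ \overline{A} = A/I_A, \quad W^A = I_A/A^+I_A = A_1/A_0^+A_1, \quad
G = \operatorname{Sp}\overline{A}, \quad V = (W^A)^*. \]
Then $V$ and $\Lie G$ are the odd and the even parts of the space of those $x \in A^*$ with
$x(ab) = x(a)\varepsilon(b) + \varepsilon(a)x(b)$. We view points of $G$ as functionals on $A$, too.
As in \cite{M2}, functionals are multiplied without signs:
$(xy)(a) = \sum x(a_{(1)})y(a_{(2)})$. The operators $\ell_x(a) = \sum x(a_{(1)})a_{(2)}$ satisfy
\begin{equation}\label{ell}
\varepsilon\ell_x = x, \qquad \ell_y\ell_x = \ell_{xy}, \qquad
\Delta\ell_x = (\ell_x \otimes \id)\Delta.
\end{equation}
Since $\Delta$ is a superalgebra map, $\ell_g$ is an automorphism for a point $g$, and $\ell_v$ is
an odd derivation for $v \in V$. Hence $\ell_g\ell_v\ell_g^{-1}$ is an odd derivation and
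$\ell_u\ell_v + \ell_v\ell_u$ is an even one. Composing with $\varepsilon$, we see that
\[ v^g := g^{-1}vg, \qquad [u, v] := uv + vu \]
define a $G$-action on $V$ and a bracket with values in $\Lie G$. Conditions (a) and (b) are
clear. Condition (c) holds because $v \triangleleft x = vx - xv$ for $x \in \Lie G$, and
$[v, v] = 2v^2$. We call $(G, V)$ \emph{the pair of} $A$. By \eqref{ell}, $A$ is a module
superalgebra over its pair, with $a^g = \ell_g(a)$ and $D_v = \ell_v$.

A morphism $f : A' \to A$ in $\mathsf{AHSA}$ \emph{induces} the morphism $\alpha : x \mapsto x \circ f$
from the pair of $A$ to that of $A'$. We thus have a functor
\begin{equation}\label{Phi}
\Phi : \mathsf{AHSA} \to \mathsf{HCP}, \quad A \mapsto (\overline{A}, W^A).
\end{equation}
Note that $\ell_x f = f\ell_{x \circ f}$. Therefore $f$ is a module map when $A'$ is pulled back
along $\alpha$.

\begin{rem}\label{rem:dictionary}
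In \cite{M2}, the equivariance of brackets and morphisms is expressed as linearity over the dual
Hopf algebra $J = C^{\circ}$. Since $C$ is commutative and finitely generated, $J$ separates the
elements of $C$ \cite[Theorem 6.1.3]{Sw}. A linear map between $G$-modules is therefore $J$-linear
exactly when it is a $G$-map. So $\mathsf{HCP}$ and $\Phi$ are the category and the functor
of \cite{M2}.
\end{rem}

\section{The Koszul complex and cofree modules}\label{sec:Koszul}

\subsection{}\label{subsec:DQ}
Fix a Harish-Chandra pair $(G, V)$, with $G = \operatorname{Sp} C$. Let $G$ act on $W = V^*$ so that
$\langle v^g, w^g\rangle = \langle v, w\rangle$. Choose dual bases $v_1, \dots, v_n$ of $V$ and
$t_1, \dots, t_n$ of $W$. Let
\[ P = \operatorname{Sym}(W) = \Bbbk[t_1, \dots, t_n] = \bigoplus_{d \ge 0} P^d \]
be the ordinary polynomial algebra, regarded as purely even. A linear map $M \to P \otimes M'$ will
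be identified with its $P$-linear extension $P \otimes M \to P \otimes M'$. The group $G$ acts
diagonally on such tensor products.

For a $G$-module $M$, and for operators $D_v$ on $M$ which are linear in $v$, put
\[ Q(m) = \frac12 \sum_{i,j} t_it_j \otimes (m \triangleleft [v_i, v_j]), \qquad
D(m) = \sum_i t_i \otimes D_{v_i}m. \]
The tensor $\sum_i t_i \otimes v_i$ is $G$-invariant. Hence $Q$ is a $G$-map by (a), and the first
equation of \eqref{module} says that $D$ is a $G$-map. By (b), the second says that $D^2 = Q$. Thus
\emph{to make a $G$-supermodule $M$ into a $(G, V)$-module is to give an odd $G$-map
$D : M \to P^1 \otimes M$ with $D^2 = Q$.}

The next lemma is the only place where Condition (c) is used.

\begin{lemma}\label{lem:central}
Let $M$, $M'$ be $G$-modules. Every $G$-map $F : M \to P \otimes M'$ satisfies $FQ = QF$.
\end{lemma}
\begin{proof}
The map $F$ commutes with $\Lie G$, which acts on $P \otimes M'$ by the Leibniz rule. So
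$FQ(m) = (\xi \otimes \id)F(m) + QF(m)$ for $m \in M$, where $\xi$ is the derivation
$p \mapsto \frac12\sum_{i,j} t_it_j\,(p \triangleleft [v_i, v_j])$ of $P$. For $w \in W$, the cubic
form $\xi(w)$ takes at $v \in V$ the value $-\frac12\langle v \triangleleft [v, v], w\rangle = 0$.
Taking $v = v_i$ shows that no $t_i^3$ occurs in it. It thus has degree $\le 2$ in each variable,
and vanishes on $\Bbbk^n$. Since $\Bbbk$ has at least three elements, $\xi(w) = 0$. Hence $\xi = 0$.
\end{proof}

\subsection{}\label{subsec:complex}
Consider the super-commutative superalgebra
\[ B = C \otimes \wedge(W) = \bigoplus_{r=0}^n B(r), \qquad B(r) = C \otimes \wedge^r(W), \]
with the diagonal $G$-action. Let $\pi : B \to C$ be the projection onto $B(0)$, and define
$\varepsilon : B \to \Bbbk$ to be $\pi$ followed by the counit of $C$. The ideal
$I = P \otimes \operatorname{Ker}\pi$ of $P \otimes B$ has the powers
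$I^r = P \otimes \bigoplus_{s \ge r}B(s)$, so that $I^0 = P \otimes B$ and $I^{n+1} = 0$.

Write $\theta_i$ for the copy of $t_i$ in $\wedge(W)$, and $\partial_i$ for the odd derivation
$\partial/\partial\theta_i$. The \emph{Koszul differential} is $\delta = \sum_i t_i\partial_i$. It is an
odd derivation and a $G$-map on $K = P \otimes \wedge(W)$, and so on $P \otimes B = C \otimes K$.

\begin{lemma}\label{lem:homotopy}
There is a $C$-linear $G$-map $h : P \otimes B \to P \otimes B$ which sends $P^d \otimes B(r)$ into
$P^{d-1} \otimes B(r+1)$, where $P^{-1} = 0$, and satisfies $\delta h + h\delta = \id$ on
$P^d \otimes B(r)$ whenever $d + r > 0$.
\end{lemma}
\begin{proof}
A monomial $\ne 1$ in $K$ has the form $t_i^a\mu$ or $t_i^{a-1}\theta_i\mu$, where $a \ge 1$ and
$\mu$ involves only indices greater than $i$. Define a linear map $h_0 : K \to K$ by
\[ h_0(1) = 0, \qquad h_0(t_i^a\mu) = t_i^{a-1}\theta_i\mu, \qquad h_0(t_i^{a-1}\theta_i\mu) = 0. \]
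We have $\delta(t_i^a\mu) = t_i^a\delta\mu$ and
$\delta(t_i^{a-1}\theta_i\mu) = t_i^a\mu - t_i^{a-1}\theta_i\delta\mu$. So $\delta h_0 + h_0\delta$
fixes every monomial $\ne 1$. Put $h = \tau^{-1}(\id \otimes h_0)\tau$, with $\tau$ as in \eqref{tau}.
This is a $C$-linear $G$-map by (F2). It has the other properties because $\tau$ preserves both
degrees and commutes with $\delta$.
\end{proof}

By a \emph{deformation of $\delta$} we mean a $P$-linear odd derivation $D$ of $P \otimes B$ which
is a $G$-map and satisfies $D(B) \subset P^1 \otimes B$ and $(D - \delta)(B) \subset I$.

\begin{lemma}\label{lem:approx}
Let $D$ be a deformation of $\delta$. Let $z \in P^d \otimes B$, and suppose that $z$ and $Dz$ both
lie in $I^r$, where $d + r > 0$. Then $hz$ and $z - Dhz$ both lie in $I^{r+1}$.
\end{lemma}
\begin{proof}
We have $h(I^r) \subset I^{r+1}$. The derivation $D - \delta$ has values in $I$, and so preserves
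every power of $I$. Hence $\delta z \in I^r$, and
$z - Dhz = h\delta z - (D - \delta)hz \in I^{r+1}$.
\end{proof}

\subsection{}\label{subsec:cofree}
We apply Lemma \ref{lem:approx} three times, first with $d = 2$.

\begin{prop}\label{prop:D}
There is a deformation $D$ of $\delta$ with $D^2 = Q$.
\end{prop}
\begin{proof}
Let $D$ be a deformation such that $E = D^2 - Q$ has values in $I^r$. For $r = 0$ we may take
$D = \delta$. As $I^{n+1} = 0$, it is enough to pass from $r$ to $r + 1$.

The operator $E$ is a $P$-linear even derivation and a $G$-map, and $E(B) \subset P^2 \otimes B$.
By Lemma \ref{lem:central} we have $DE = ED$, so $DE$ also has values in $I^r$.
Lemma \ref{lem:approx} gives
\begin{equation}\label{step}
hEb \in I^{r+1}, \qquad Eb - DhEb \in I^{r+1} \qquad (b \in B).
\end{equation}
Since $h$ is $C$-linear, $hE$ restricts to a derivation on $C$. Since $B$ is the exterior algebra
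over $C$ on the $\theta_i$, there is a unique $P$-linear odd derivation $Y$ of $P \otimes B$ which
agrees with $hE$ on the subspaces $C$ and $\wedge^1(W)$ of $B$. It is a $G$-map, because it is so on
these $G$-stable generating subspaces. It sends $B$ into $P^1 \otimes B$ and has values in $I^{r+1}$.
Therefore $D - Y$ is a deformation of $\delta$, and
\[ (D - Y)^2 - Q = (E - DY) - Y(D - Y). \]
By \eqref{step}, this operator sends $C$ and $\wedge^1(W)$ into $I^{r+1}$. Being a $P$-linear
derivation, it has all its values in $I^{r+1}$.
\end{proof}

Fix such a $D$. It makes $B$ into a $(G, V)$-module superalgebra, which we now show is cofree.

\begin{prop}\label{prop:cofree}
Let $M$ be a $(G, V)$-module, $N$ a super-vector space, and $\varphi : M \to N$ an even linear map.

(1) There is a unique module map $f : M \to B \otimes N_{\tr}$ with
$(\varepsilon \otimes \id)f = \varphi$. It satisfies $(\pi \otimes \id)f = (\id \otimes \varphi)\lambda$.
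We call $f$ the \emph{lift} of $\varphi$.

(2) If $M$ is a module superalgebra, $N$ is a superalgebra, and $\varphi$ is a superalgebra map,
then $f$ is a superalgebra map.
\end{prop}
\begin{proof}
(1) On $P \otimes B \otimes N$ we write $D$, $h$, $I^r$ for $D \otimes \id$, $h \otimes \id$,
$I^r \otimes N$. Lemma \ref{lem:approx} remains true there. Put
$f_0 = (\id \otimes \varphi)\lambda : M \to C \otimes N \subset B \otimes N$. By (F1), a $G$-map
$f : M \to B \otimes N_{\tr}$ satisfies $(\varepsilon \otimes \id)f = \varphi$ exactly when
$(\pi \otimes \id)f = f_0$, that is, when $f \equiv f_0$ modulo $I$.

For existence, let $f$ be an even $G$-map with $f \equiv f_0$ modulo $I$, such that the odd $G$-map
$E = Df - fD : M \to P^1 \otimes B \otimes N$ has values in $I^r$. For $r = 0$ we may take $f = f_0$.
Since $DE + ED = Qf - fQ = 0$, the map $DE$ also has values in $I^r$. Define an even $G$-map
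$y : M \to B \otimes N$ by $y(m) = hEm$. By Lemma \ref{lem:approx} with $d = 1$, both $y$ and
$E - Dy$ have values in $I^{r+1}$. Replacing $f$ by $f - y$ replaces $E$ by $E - Dy + yD$, which has
values in $I^{r+1}$. After $n + 1$ steps we reach $E = 0$.

For uniqueness, let $e$ be the difference of two lifts. It has values in $I$. If it has values in
$I^r$ with $r \ge 1$, then so does $De = eD$. Since $h$ vanishes in polynomial degree $0$,
Lemma \ref{lem:approx} with $d = 0$ shows that $e$ has values in $I^{r+1}$. Hence $e = 0$.

(2) Note that $B \otimes N_{\tr}$ is a module superalgebra. The module maps
$m \otimes m' \mapsto f(mm')$ and $m \otimes m' \mapsto f(m)f(m')$ are both lifts of
$m \otimes m' \mapsto \varphi(mm')$, and so they are equal. The same argument applied to the module
$\Bbbk_{\tr}$ gives $f(1) = 1$.
\end{proof}

\section{The Hopf superalgebra of a Harish-Chandra pair}\label{sec:equiv}

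\subsection{}\label{subsec:Hopf}
We retain $(G, V)$, $B$ and $D$ from Section \ref{sec:Koszul}. Define
$\Delta : B \to B \otimes B_{\tr}$ to be the lift of $\id : B \to B$.

\begin{prop}\label{prop:Hopf}
(1) $(B, \Delta, \varepsilon)$ is an affine Hopf superalgebra.

(2) The pair of $B$ is $(G, V)$, and the module structure which $B$ receives from
Section \ref{subsec:functor} is the given one.
\end{prop}
\begin{proof}
(1) By Proposition \ref{prop:cofree}, $\Delta$ is a superalgebra map with
$(\varepsilon \otimes \id)\Delta = \id$ and
\begin{equation}\label{coaction}
(\pi \otimes \id)\Delta = \lambda.
\end{equation}
The module maps $(\id \otimes \varepsilon)\Delta$ and $\id$ from $B$ to $B$ are both lifts of
$\varepsilon$. The module maps $(\Delta \otimes \id)\Delta$ and $(\id \otimes \Delta)\Delta$ from $B$ to
$B \otimes (B \otimes B)_{\tr}$ are both lifts of $\Delta$. So $B$ is a super-bialgebra. As $\pi$ is
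a $G$-map, \eqref{coaction} shows that $\pi : B \to C$ is a bialgebra map. In the convolution algebra
of even linear maps $B \to B$, those with values in $\operatorname{Ker}\pi$ form a nilpotent ideal.
Modulo this ideal, $\id$ has the inverse $S\pi : B \to C \subset B$. Hence $\id$ is invertible, which
means that $B$ has an antipode. Clearly $B$ is finitely generated.

(2) We have $I_B = \operatorname{Ker}\pi$, so $\overline{B} = C$ as a Hopf algebra, and $W^B = W$ as a
vector space. The functional on $B$ corresponding to $v_i \in V = (W^B)^*$ is
$\varepsilon\partial_i = \varepsilon D_{v_i}$. Since $\Delta$ is a module map,
\[ \ell_v = (\varepsilon D_v \otimes \id)\Delta = (\varepsilon \otimes \id)\Delta D_v = D_v
\qquad (v \in V). \]
By \eqref{coaction}, $\ell_g(b) = b^g$ for every point $g$. Now \eqref{module} and \eqref{ell} give
$g^{-1}vg = \varepsilon\ell_g\ell_v\ell_g^{-1} = v^g$ and
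$uv + vu = \varepsilon(\ell_v\ell_u + \ell_u\ell_v) = [u, v]$. So the action and the bracket in the
pair of $B$ are the given ones.
\end{proof}

\begin{rem}\label{rem:example}
For example, let $G$ be the additive group, $C = \Bbbk[x]$, and let $V = \Bbbk v$ be the trivial module
with $[v, v] = 2\,\partial/\partial x$. One step of the iteration in Proposition \ref{prop:D} gives
$D_v = \partial/\partial\theta + \theta\,\partial/\partial x$. The element $\theta$ is primitive, and
$\Delta(x) = x \otimes 1 + 1 \otimes x + \theta \otimes \theta$.
\end{rem}

\subsection{}\label{subsec:equiv}
It remains to compare $B$ with an arbitrary affine Hopf superalgebra.

\begin{prop}\label{prop:maps}
Let $A \in \mathsf{AHSA}$, and let $\alpha$ be a morphism from $(G, V)$ to the pair of $A$.

(1) Exactly one Hopf superalgebra map $f : A \to B$ induces $\alpha$.

(2) If $(G, V)$ is the pair of $A$ and $\alpha$ is the identity, then $f$ is an isomorphism.
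\end{prop}
\begin{proof}
(1) Pull $A$ back along $\alpha$ to a $(G, V)$-module superalgebra. By Section \ref{subsec:functor},
a Hopf superalgebra map inducing $\alpha$ is a module map, and so must be the lift of
$\varepsilon : A \to \Bbbk$.

Conversely, let $f$ be this lift. It is a superalgebra map. By \eqref{ell},
$\Delta : A \to A \otimes A_{\tr}$ is a module map. Hence $\Delta f$ and $(f \otimes f)\Delta$ are module
maps $A \to B \otimes B_{\tr}$, and both are lifts of the linear map $f$. They are equal, so $f$ is a
Hopf superalgebra map. If $x$ is a point of $G$ or an element of $V$, then
$x \circ f = \varepsilon\ell_x f = \varepsilon f\ell_{\alpha(x)} = \alpha(x)$.

(2) Put $\gr A = \bigoplus_r I_A^r/I_A^{r+1}$, and consider $\gr f : \gr A \to \gr B = B$. In degree
$0$ it is the identity of $C$. In degree $1$ it is a map $I_A/I_A^2 \to B(1)$ of Hopf modules which
reduces modulo $C^+$ to the identity of $W$; by (F2) this map is bijective. The $C$-algebra $\gr A$
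is generated by $I_A/I_A^2$, whose elements are odd and so have square zero. We obtain algebra maps
\[ \wedge_C(I_A/I_A^2) \longrightarrow \gr A \xrightarrow{\ \gr f\ } B = \wedge_C(B(1)). \]
The first is surjective and the composite is bijective. Hence $\gr f$ is bijective. Since $I_A$ and
$I_B$ are nilpotent, so is $f$.
\end{proof}

\begin{theorem}[Masuoka]\label{thm:equiv}
Over any field of characteristic $\ne 2$, the functor
$\Phi : \mathsf{AHSA} \to \mathsf{HCP}$, $A \mapsto (\overline{A}, W^A)$, is an equivalence.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:Hopf}, $\Phi$ is essentially surjective. By Proposition \ref{prop:maps}(1),
it is bijective on the morphisms from any $A$ to any object of the form $B$. By
Proposition \ref{prop:maps}(2), every object is isomorphic to one of that form.
\end{proof}

We also recover \cite[Theorem 4.5]{M1} in the finitely generated case.

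\begin{corollary}\label{cor:split}
Every $A \in \mathsf{AHSA}$ is isomorphic to $\overline{A} \otimes \wedge(W^A)$ as a left
$\overline{A}$-comodule superalgebra with counit, where $\overline{A}$ coacts on the first factor.
\end{corollary}
\begin{proof}
Compose the isomorphism $f : A \to B$ with the map \eqref{tau} for $K = \wedge(W)$, which preserves
the product and $\varepsilon$.
\end{proof}

\section{The explicit quasi-inverse}\label{sec:explicit}

\subsection{}\label{subsec:A(C,W)}
We recall how $A(C, W)$ is defined in \cite{M2}. Let $(C, W) \in \mathsf{HCP}$, $J = C^{\circ}$ and
$V = W^*$. Let $\mathcal{H} = J \ltimes T(V)$ be the smash product of $J$ with the tensor algebra.
It is generated by the Hopf algebra $J$ and the odd primitives $v \in V$, subject to
\begin{equation}\label{smash}
va = \sum a_{(1)}(v \triangleleft a_{(2)}), \qquad a \in J,\ v \in V.
\end{equation}
Pair $\mathcal{H}$ with $\widehat{\mathcal{A}} = \prod_{r \ge 0} C \otimes W^{\otimes r}$ by
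\[ \langle a u_1 \cdots u_r,\ c \otimes w_1 \otimes \dots \otimes w_r\rangle
= a(c)\,\langle u_1, w_1\rangle \cdots \langle u_r, w_r\rangle, \]
different degrees being orthogonal. Since $J$ separates the elements of $C$, an element of
$\widehat{\mathcal{A}}$, or of its complete tensor square, is determined by its values on
$\mathcal{H}$, or on $\mathcal{H} \otimes \mathcal{H}$. The operations on $\widehat{\mathcal{A}}$
(shuffle product, smash coproduct, unit, counit and antipode) are the transposes of those on
$\mathcal{H}$. Let $\mathcal{I} \subset \mathcal{H}$ be the ideal generated by all $uv + vu - [u, v]$.
Then
\[ A(C, W) = \{ Z \in \widehat{\mathcal{A}} \mid \langle \mathcal{I}, Z\rangle = 0 \}. \]
Morphisms in $\mathsf{HCP}$ act on $\widehat{\mathcal{A}}$ factor by factor. We assume no further
property of $A(C, W)$.

\subsection{}\label{subsec:beta}
Let $A \in \mathsf{AHSA}$ and $(C, W) = \Phi(A)$. Let $b \mapsto \overline{b}$ and $\varpi$ be the
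projections of $A$ onto $C$ and, through $A_1$, onto $W$. Following \cite{M2}, define
\[ \beta_A : A \to \widehat{\mathcal{A}}, \quad \beta_A(b) =
\Big( \sum \overline{b_{(1)}} \otimes \varpi(b_{(2)}) \otimes \dots \otimes \varpi(b_{(r+1)}) \Big)_{r \ge 0}. \]
This map is visibly natural in $A$.

\begin{theorem}[Masuoka]\label{thm:explicit}
(1) $\beta_A$ is a bijection onto $A(C, W)$ which respects all the operations.

(2) $(C, W) \mapsto A(C, W)$ is a functor $\mathsf{HCP} \to \mathsf{AHSA}$, and is a quasi-inverse
of $\Phi$.
\end{theorem}
\begin{proof}
(1) The relation \eqref{smash} holds in $A^*$: apply $a$ to the equation $vg = gv^g$ for the universal
point $g \in G(C)$. So the inclusions of $J$ and $V$ extend to an algebra map
$\gamma : \mathcal{H} \to A^*$. It kills $\mathcal{I}$, and
$\langle X, \beta_A(b)\rangle = \gamma(X)(b)$. Hence $\beta_A(A) \subset A(C, W)$. The identities
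\[ \gamma(X)(bb') = \sum \gamma(X_{(1)})(b)\,\gamma(X_{(2)})(b'), \qquad \gamma(X)(1) = \varepsilon(X) \]
hold for $X$ in $J$ or $V$. They pass to products, because the coproducts of $A$ and $\mathcal{H}$ are
superalgebra maps. Thus $\gamma(X)(b)$ is a Hopf pairing, and $\beta_A$ respects the operations.

To prove bijectivity we may assume $A = B$, by Proposition \ref{prop:maps}(2). For an increasing
sequence $\mathbf{i} = (i_1 < \dots < i_r)$, put $v_{\mathbf{i}} = v_{i_1} \cdots v_{i_r}$ and
$\theta_{\mathbf{i}} = \theta_{i_1} \cdots \theta_{i_r}$. For $Z \in A(C, W)$, let $Z_{\mathbf{i}} \in C$
be the coefficient of $t_{i_1} \otimes \dots \otimes t_{i_r}$ in $Z$, and put
$\rho(Z) = \sum_{\mathbf{i}} Z_{\mathbf{i}} \otimes \theta_{\mathbf{i}} \in B$. Modulo $\mathcal{I}$ and
shorter words with coefficients in $J$, the letters of a word in the $v_i$ anticommute and have
square zero. By induction on length, $\mathcal{H} = \mathcal{I} + \sum_{\mathbf{i}} Jv_{\mathbf{i}}$.
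Therefore $\rho : A(C, W) \to B$ is injective, and it suffices to show that $\rho\beta_B$ is bijective.

By \eqref{coaction} and \eqref{ell},
\[ \rho\beta_B(b) = \sum_{\mathbf{i}} \sum \gamma(v_{\mathbf{i}})(b_{(0)})\ b_{(-1)} \otimes \theta_{\mathbf{i}},
\qquad \gamma(v_{\mathbf{i}}) = \varepsilon D_{v_{i_r}} \cdots D_{v_{i_1}}. \]
The operators $D_{v_i} - \partial_i$ do not lower the exterior degree. So on $B(s)$ the functional
$\gamma(v_{\mathbf{i}})$ is zero if $r < s$, and equals
$\varepsilon\partial_{i_r} \cdots \partial_{i_1}$ if $r = s$. It follows that for $b \in B(s)$ we have
$\rho\beta_B(b) = \tau(b) + (\text{terms of degree} > s)$, where $\tau$ is the degree-preserving
bijection \eqref{tau} for $K = \wedge(W)$. Hence $\rho\beta_B$ is bijective.

(2) By Theorem \ref{thm:equiv}, all objects and morphisms of $\mathsf{HCP}$ come from $\mathsf{AHSA}$.
So Part 1 and the naturality of $\beta$ show that each $A(C, W)$ is an affine Hopf superalgebra, and
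that morphisms in $\mathsf{HCP}$ restrict to Hopf superalgebra maps between these. Moreover, $\beta$ is
an isomorphism from the identity functor to $A \mapsto A(\overline{A}, W^A)$. Since $\Phi$ is an
equivalence, the assertion follows.
\end{proof}

\end{document}
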